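\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The existence phase transition for Poisson fractals generated by rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
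We find the critical intensity and the Hausdorff dimension of every scale
invariant Poisson fractal generated by compact sets, with no condition on their
boundaries. Both are given by variational formulas involving Hausdorff content.
In particular, Broman's formula for the critical intensity can fail when the
boundaries have positive volume, which answers a question of his. We then study
the critical model. If the inner $r$-neighbourhood of the boundary has mean
volume $O(1/\log(1/r))$, we prove that the critical fractal is empty if and only
if Shepp's integral diverges, and that both alternatives occur. The hypothesis
is optimal: the criterion becomes false if the bound is relaxed by any factor
tending to infinity.
\end{abstract}

\section{Introduction}

Dvoretzky \cite{Dvoretzky} asked when randomly placed arcs cover every point of
a circle. Shepp \cite{Shepp1,Shepp2} solved this problem and its Poisson
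analogue on the line. His criterion says that covering occurs exactly when the
normalized uncovered length has unbounded second moment. In higher dimensions,
El H\'elou \cite{ElHelou} studied coverings by open sets, Kahane \cite{Kahane90}
obtained an exact criterion for homothetic simplexes, and Zhou \cite{Zhou}
recently extended Shepp's criterion to Euclidean balls. For scale invariant
Poisson processes, covering becomes a phase transition in the intensity. This
transition was studied for balls by Bierm\'e and Estrade \cite{BE} and by Broman,
Jonasson and Tykesson \cite{BJT}. Broman \cite{Broman} treated general sets whose
boundaries are sufficiently small.

This paper has two aims. One is to locate the transition without any condition
on the boundaries. The other is to find how rough the sets may be before
Shepp's criterion ceases to decide what happens at the critical point.

We first describe the model. A \emph{shape} is a Borel subset $H$ of the closed
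unit ball of $\BR^d$, $d\geq1$, with $\diam(H)\leq1$. Given a $\sigma$-finite
measure $\nu$ on shapes, let $\mu$ be the measure on the sets $G=x+\rho H$
induced by
\[
\nu(dH)\,\rho^{-d-1}d\rho\,dx,\qquad 0<\rho\leq1,\quad x\in\BR^d.
\]
This is the representation of scale invariant measures used in \cite{NW} and
\cite[Section 4]{Broman}. Let $\Phi_\lambda$ be a Poisson process with intensity
$\lambda\mu$, and put
\[
\CC=\CC(\lambda):=\BR^d\setminus\bigcup_{G\in\Phi_\lambda}G,
\qquad
\lambda_e:=\inf\{\lambda>0:\CC(\lambda)=\emptyset\text{ a.s.}\}.
\]
By stationarity and finite range of dependence, $\BP(\CC=\emptyset)$ is $0$ or
$1$. We write $\CL$ for Lebesgue measure, $o$ for the origin and $D(x,r)$ for an
open ball. With $[\partial H]^r:=\{x\in H:d(x,\partial H)<r\}$, let
\[
V:=\int\CL(H)\,\nu(dH),\qquad b(r):=\int\CL([\partial H]^r)\,\nu(dH).
\]

Suppose that $\nu$ is finite, that $V>0$, and that $\CL(\partial H)=0$ for
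$\nu$-almost every $H$. Theorem 1.1 of \cite{Broman} states that $\lambda_e=d/V$.
Theorem 1.2 there states that $\CC(\lambda_e)=\emptyset$ if, in addition,
\begin{equation}\label{eqn:dini}
\int_0^1 b(r)\,\frac{dr}{r}<\infty.
\end{equation}
Broman asks whether the formula for $\lambda_e$ holds without the assumption
$\CL(\partial H)=0$.

It does not, and the correct formula involves a scale of interiors. Let
$\CH^\alpha_\infty(E)$ be the Hausdorff content of $E$, that is, the infimum of
$\sum_i\diam(E_i)^\alpha$ over countable covers of $E$. For $0<\alpha\leq d$
define
\[
\Int_\alpha H:=\Big\{x:\lim_{r\to0}r^{-\alpha}\,
\CH^\alpha_\infty(D(x,r)\setminus H)=0\Big\},
\]
and let $\Int_0H$ be the ordinary interior. These sets increase with $\alpha$,
and $\Int_dH$ is the set of density points of $H$. Thus
\[
v(\alpha):=\int\CL(\Int_\alpha H)\,\nu(dH),\qquad 0\leq\alpha\leq d,
\]
is non-decreasing, and $v(d)=V$. We allow $v$ to be infinite, and we use the
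convention $\dim_H\emptyset=0$.

\begin{theorem}\label{thm:main}
Let $\nu$ be any $\sigma$-finite measure on compact shapes. If $v(0)=0$ then
$\lambda_e=\infty$, and otherwise
\[
\lambda_e=\sup_{0<\alpha\leq d}\frac{\alpha}{v(\alpha)}.
\]
In both cases, for every $\lambda>0$, almost surely
\[
\dim_H\CC(\lambda)
=\max\Big\{0,\ \sup_{0<\alpha\leq d}\big(\alpha-\lambda v(\alpha)\big)\Big\}.
\]
\end{theorem}

\noindent{\bf Remarks:}
If the boundaries are null sets, then $v$ is constant. We then recover the
critical value $d/V$, and the dimension $d-\lambda V$ known for several classes
of regular shapes (see \cite{Zahle,NW,SS}). For arbitrary Borel shapes the
classical moment methods give $d/V\leq\lambda_e\leq d/v(0)$, see
\eqref{eqn:easy}, and this settles the case of open shapes. Example
\ref{ex:cheese} shows that both inequalities can be strict for a single compact
shape. The reason is that a nowhere dense set with tiny holes covers no ball, but
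it may cover whole pieces of a fractal which the other sets have already thinned.

\medskip

We next consider the critical model. The following result replaces
\eqref{eqn:dini} by a weaker condition.

\begin{theorem}\label{thm:test}
Suppose that $0<V<\infty$ and
\begin{equation}\label{eqn:test}
\int_0^1\exp\Big(-\frac dV\int_r^1b(t)\,\frac{dt}{t}\Big)\frac{dr}{r}=\infty.
\end{equation}
Then $\lambda_e=d/V$, and $\CC(\lambda_e)=\emptyset$ almost surely.
\end{theorem}

For instance, \eqref{eqn:test} holds if $b(r)\leq (V/d)/\log(1/r)$ for small $r$.
With a larger constant this bound no longer implies emptiness. Our second main
result gives an exact criterion for every value of the constant.

\begin{theorem}\label{thm:shepp}
Suppose that $0<V<\infty$ and $b(r)=O(1/\log(1/r))$ as $r\to0$. Then
$\lambda_e=d/V$, and $\CC(\lambda_e)=\emptyset$ almost surely if and only if
\begin{equation}\label{eqn:shepp}
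\int_{|z|<1}\exp\big(\lambda_e\,\mu(G:o\in G,\ z\in G)\big)\,dz=\infty.
\end{equation}
\end{theorem}

Condition \eqref{eqn:shepp} is Shepp's criterion. In view of
\cite{Shepp2,Kahane90,Zhou}, one might expect it to characterize covering for all
open shapes. This is false, and the hypothesis of Theorem \ref{thm:shepp} marks
the point where it starts to fail.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a finite measure $\nu$ on open shapes of
diameter one, with $\CL(\partial H)=0$ and $V=d$, which has the stated property
and for which $\CC(\lambda_e)\neq\emptyset$ almost surely.
\begin{itemize}
\item[(i)] We have $\int_0^1|b(r)-b_0(r)|\,dr/r<\infty$. Here
$b_0:(0,1]\to[0,\infty)$ is any prescribed non-decreasing function with
$b_0(r)=O(1/\log(1/r))$ for which the integral in \eqref{eqn:test}, with $b_0$ in
place of $b$ and $V=d$, converges.
\item[(ii)] Condition \eqref{eqn:shepp} holds and
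$b(r)=O(\Lambda(r)/\log(1/r))$. Here $\Lambda\geq1$ is any prescribed function
which tends to infinity as $r\to0$.
\item[(iii)] Every shape is an open ball with a compact set of Lebesgue measure
zero removed.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}
These models satisfy all three standing assumptions of \cite{Broman}, so
\eqref{eqn:dini} cannot simply be omitted there. Part (i) shows that the test
\eqref{eqn:test} is sharp; it applies to $b_0(r)=c/\log(e/r)$ for every $c>1$.
In part (iii) the closures of the shapes are balls, which do cover $\BR^d$ at
$\lambda_e$. Taking closures therefore changes the critical behaviour, although
it preserves $\lambda_e$ \cite[Corollary 1.4]{Broman}.

We do not obtain a necessary and sufficient condition for emptiness at
$\lambda_e$ that is valid for all shapes. By part (iii), any such condition has
to distinguish between shapes that differ by null sets.

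\medskip

Several of our tools come from earlier work. The random measure in Lemma
\ref{lem:measure} is the standard martingale limit of \cite{Kahane87,SS}. Lemmas
\ref{lem:thick} and \ref{lem:thin} are forms of the instability of Hausdorff
content studied by Fernstr\"om \cite{Fernstrom}. We compute the dimension by
intersecting with an independent random fractal, as in \cite{Hawkes,Peres}.
Theorem \ref{thm:test} and Lemma \ref{lem:energy} rest on the same mechanism as
the extinction bound of Zhou \cite{Zhou}, namely positive association combined
with a telescoping sum of reciprocals. That mechanism by itself gives
\eqref{eqn:test}, and most of Section \ref{sec:crit} is spent on passing from
there to \eqref{eqn:shepp}.

Section \ref{sec:prelim} collects notation and two moment estimates. Theorem
\ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:test}
and \ref{thm:shepp} in Section \ref{sec:crit}. The examples, including those
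which prove Theorem \ref{thm:sharp}, are in Section \ref{sec:examples}.

\section{Models and preliminary results}\label{sec:prelim}

Formally, the shapes are indexed by a standard Borel space in such a way that
$\{(H,x):x\in H\}$ is Borel, and each $G$ carries its label $(H,\rho,x)$. All
measures are completed. Events such as $\{\CC\cap D(o,r)\neq\emptyset\}$ are
projections of Borel sets, and hence measurable. The letters $c,C$ denote
positive finite constants whose values may change.

Write $\rho=2^{-t}$, and call $t=t(G)$ the \emph{birth time} of $G$. With
$y=-x/\rho$ we have $G=\rho(H-y)$, and $\mu$ becomes
\begin{equation}\label{eqn:coord}
\nu(dH)\,dy\,\frac{d\rho}{\rho}=\log2\ \nu(dH)\,dy\,dt.
\end{equation}
Let $\CC_I$ be the complement of the union of the sets born in the interval $I$.
Disjoint intervals give independent sets, and $\CC_{[t,\infty)}$ has the law of
$2^{-t}\CC$. Put
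\[
u(r)=u_\lambda(r):=\BP(\CC(\lambda)\cap D(o,r)\neq\emptyset).
\]
If $u(r)=o(r^d)$ as $r\to0$, a union bound shows that $\CC=\emptyset$ almost
surely.

When $V<\infty$, define
\begin{align*}
\gamma(z)&:=\int\CL(H\cap(H+z))\,\nu(dH),\\
K(z)&:=\exp\big(\lambda\mu(G:o,z\in G)\big)
=\exp\Big(\lambda\log2\int_0^\infty\gamma(2^tz)\,dt\Big).
\end{align*}
The function $\gamma$ is even and continuous, it is at most $\gamma(o)=V$, and it
vanishes for $|z|\geq1$. Hence $K$ is continuous away from $o$, and
\begin{equation}\label{eqn:Kbound}
K(z)\leq\max\{1,|z|^{-\lambda V}\}.
\end{equation}

We use three standard results.
\begin{itemize}
\item The FKG inequality \cite[Theorem 20.4]{LP}: decreasing events of a Poisson
process are positively correlated.
\item A consequence of Mecke's formula \cite[Theorem 4.1]{LP}: if, for each fixed
$G$, the pair $(G,\Phi\cup\{G\})$ almost surely has a given measurable property,
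then almost surely $(G,\Phi)$ has it for every $G\in\Phi$.
\item Frostman's lemma \cite[Theorem 8.8]{Mattila}: a Borel set $E$ with
$\CH^\alpha_\infty(E)>0$ has a compact subset carrying a probability measure
$\sigma$ with $\sigma(D(y,r))\leq Cr^\alpha/\CH^\alpha_\infty(E)$ for all $y,r$.
Here $E$ is bounded and $C$ depends only on $d$.
\end{itemize}

\begin{lemma}\label{lem:seed}
For every $\beta<\lambda v(0)$ we have $u(r)=O(r^\beta)$ as $r\to0$.
\end{lemma}

\begin{proof}
By monotone convergence there is $\eta>0$ such that
$\lambda\int\CL\{y:D(y,\eta)\subset H\}\,\nu(dH)\geq\beta$. For $r<\eta$,
integration over $r/\eta\leq\rho\leq1$ in \eqref{eqn:coord} gives
$\lambda\mu(G\supset D(o,r))\geq\beta\log(\eta/r)$. Hence
$u(r)\leq(r/\eta)^\beta$.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $V<\infty$, and let $\sigma$ be a finite measure with bounded support such
that $\iint K(x-y)\,\sigma(dx)\sigma(dy)<\infty$. There is a random measure
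$\fm=\fm_\Phi$ such that, for every bounded Borel function $f$,
\begin{equation}\label{eqn:moments}
\BE[\fm(f)]=\sigma(f),\qquad
\BE[\fm(f)^2]=\iint K(x-y)f(x)f(y)\,\sigma(dx)\sigma(dy).
\end{equation}
For each fixed $G$, almost surely $\fm_{\Phi\cup\{G\}}=\one_{G^c}\fm_\Phi$.
Moreover, $\fm$ is almost surely carried by $\CC$.
\end{lemma}

\begin{proof}
Let $\fm_n:=2^{\lambda Vn}\one_{\CC_{[0,n)}}\sigma$. Then $\fm_n(f)$ is a
martingale with mean $\sigma(f)$. Its second moment is the double integral in
\eqref{eqn:moments}, with only the sets born before time $n$ counted in $K$. It
therefore converges almost surely and in $L^2$, to a limit $M(f)$ with the stated
moments.

Using a countable dense family of continuous functions, we see that $\fm_n$
almost surely converges weakly to a measure $\fm$, and that $\BE[\fm]=\sigma$.
The maps $f\mapsto M(f)$ and $f\mapsto\fm(f)$ are contractions from $L^1(\sigma)$
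to $L^1(\BP)$ which agree on continuous functions. So $M(f)=\fm(f)$ almost surely
for each bounded Borel $f$.

Adding $G$ to $\Phi$ multiplies $\fm_n$ by $\one_{G^c}$ for all large $n$. The
second assertion follows by applying the identity $M=\fm$ to $f\one_{G^c}$, with
$f$ in the countable family. By Mecke's formula, almost surely $\fm(G)=0$ for all
of the countably many $G\in\Phi$.
\end{proof}

Take $\sigma$ to be Lebesgue measure on a ball. The two lemmas and
\eqref{eqn:Kbound} then give
\begin{equation}\label{eqn:easy}
d/V\leq\lambda_e\leq d/v(0).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All shapes in this section are compact, except for the auxiliary shapes
$\Int_\alpha H$. Note that $\Int_\alpha H\subset H$, and that $\Int_\alpha$
commutes with translations and dilations. The content of the open set
$D(x,r)\setminus H$ is the supremum of the contents of the finite unions of closed
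dyadic cubes inside it. Consequently the sets that we define through this content
are jointly measurable in $(H,x)$.

\subsection{Lower bound}

We first remove only the sets $\Int_\alpha G$. We then show that each whole set
$G$ is nowhere dense in the support of the resulting random measure, so that
Baire's theorem applies.

\begin{lemma}\label{lem:thick}
Let $G$ be compact, $B$ an open ball, $0<\alpha\leq d$ and $\epsilon>0$. Put
\[
X_\epsilon:=\Big\{x\in B:\limsup_{r\to0}r^{-\alpha}
\CH^\alpha_\infty(D(x,r)\setminus G)>\epsilon\Big\}.
\]
There are bounded Borel functions $f_n\geq0$, vanishing outside $B\setminus G$,
such that $f_n\,dx\to\one_{X_\epsilon}dx$ weakly and
$\int_{D(y,r)}f_n\,dx\leq Cr^\alpha$ for all $n$, $y$ and $r\leq1$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem there are finitely many disjoint balls $D_i\subset B$,
with radii $r_i<1/n$, such that
$\CH^\alpha_\infty(D_i\setminus G)>\epsilon r_i^\alpha$ and
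$\CL(X_\epsilon\setminus\bigcup_iD_i)<1/n$. Frostman's lemma gives a probability
measure on a compact subset of $D_i\setminus G$ which gives mass at most
$C(r/r_i)^\alpha$ to each ball of radius $r$. Since $D_i\setminus G$ is open,
mollification turns it into a bounded probability density $g_i$ on
$D_i\setminus G$ with the same bound. Let
$f_n:=\sum_i\CL(X_\epsilon\cap D_i)g_i$.

Weak convergence holds because $f_n$ is obtained from $\one_{X_\epsilon}$ by
discarding mass at most $1/n$ and moving the rest by at most $2/n$. Now consider
the balls $D_i$ which meet $D(y,r)$. Those with $r_i\leq r$ lie in $D(y,3r)$, and
together they contribute at most $Cr^d$. Each of the others contains a ball of
radius $r$ inside $D(y,3r)$, so there are at most $3^d$ of them. Each contributes
at most $Cr_i^{d-\alpha}r^\alpha\leq Cr^\alpha$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\lambda v(\alpha)<\alpha$ for some $0<\alpha\leq d$, then
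$\CC(\lambda)\neq\emptyset$ almost surely.
\end{theorem}

\begin{proof}
Put $\beta:=\lambda v(\alpha)$ and $\tilde G:=\Int_\alpha G$. Let $K$ be the
kernel of the model generated by the sets $\tilde G$, so that
$K(z)\leq\max\{1,|z|^{-\beta}\}$. Let $\fm$ be the measure given by Lemma
\ref{lem:measure} for this model, with $\sigma$ Lebesgue measure on $D(o,1)$.

Fix $G$, an open ball $B\subset D(o,1)$ and $\epsilon>0$. In the notation of Lemma
\ref{lem:thick}, let $\xi_n:=(f_n-\one_{X_\epsilon})\,dx$. By
\eqref{eqn:moments},
\[
\BE\big[(\fm(f_n)-\fm(X_\epsilon))^2\big]=\iint K(x-y)\,\xi_n(dx)\xi_n(dy).
\]
This tends to zero. Indeed, since $|\xi_n|(D(y,r))\leq Cr^\alpha$, the integral of
$K(x-y)$ against $|\xi_n|\times|\xi_n|$ over $|x-y|<\delta$ is at most
$C\delta^{\alpha-\beta}$, uniformly in $n$. After this region is removed by a
continuous cutoff, the kernel is continuous, and $\xi_n\times\xi_n\to0$ weakly.

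On the event $\fm(B\setminus G)=0$ we have $\fm(f_n)=0$ for all $n$, and thus
$\fm(X_\epsilon)=0$ almost surely. As $\epsilon\downarrow0$ the sets $X_\epsilon$
increase to $B\setminus\tilde G$. So, almost surely,
\[
\fm(B\setminus\tilde G)>0\quad\Longrightarrow\quad\fm(B\setminus G)>0.
\]
Adding $G$ to the process multiplies $\fm$ by $\one_{\tilde G^c}$, and
$\tilde G\subset G$. Mecke's formula therefore shows that almost surely, for all
$G\in\Phi_\lambda$ and all balls $B\subset D(o,1)$ with rational centre and
radius,
\[
\fm(B)>0\quad\Longrightarrow\quad\fm(B\setminus G)>0.
\]
Let $S:=D(o,1)\cap\operatorname{supp}\fm$. We have shown that $S\setminus G$ is a
dense, relatively open subset of $S$ for every $G\in\Phi_\lambda$. The space $S$
is locally compact, and it is non-empty with positive probability. On that event
Baire's theorem gives $S\cap\CC\neq\emptyset$.
\end{proof}

\subsection{Upper bound}

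Lemma \ref{lem:seed} provides some power decay of $u$. We will improve the
exponent repeatedly, using the fact that a thinner fractal is less likely to
meet the holes of a shape.

\begin{lemma}\label{lem:thin}
Let $0<\alpha<\alpha'\leq d$. For each compact shape $H$ there are sets
$W_1(H)\subset W_2(H)\subset\cdots\subset H$ whose union contains $\Int_\alpha H$,
such that for every $k$,
\[
\lim_{\eta\to0}\ \sup_H\
\CH^{\alpha'}_\infty\big(\{z\notin H:d(z,W_k(H))<\eta\}\big)=0.
\]
\end{lemma}

\begin{proof}
Let $\CM(E)$ be the infimum of $\sum_i\ell(Q_i)^\alpha$ over covers of $E$ by
half-open dyadic cubes, where $\ell$ denotes side length. Then
$\CM\leq C\CH^\alpha_\infty$. For a subset $E$ of a dyadic cube $Q$,
\begin{equation}\label{eqn:dyadic}
\CM(E)=\min\Big\{\ell(Q)^\alpha,\ \sum_{Q'}\CM(E\cap Q')\Big\},
\end{equation}
where $Q'$ runs over the $2^d$ children of $Q$.

For a small constant $c_0=c_0(d)>0$, let $W_k(H)$ consist of the $x\in H$ such
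that $\CH^\alpha_\infty(D(x,r)\setminus H)\leq c_0r^\alpha$ for all $r\leq1/k$.
Let $\CQ_n$ be the family of dyadic cubes of side $2^{-n}$ at distance less than
$2^{-n}$ from $W_k(H)$. Each $Q\in\CQ_n$ lies in a ball of radius
$(1+\sqrt d)2^{-n}$ centred in $W_k(H)$. If $c_0$ is small enough and
$n\geq n_0(k)$, it follows that $\CM(Q\setminus H)<\ell(Q)^\alpha$. The minimum in
\eqref{eqn:dyadic} for $E=Q\setminus H$ is then attained by the sum.

The parent of a cube in $\CQ_{n+1}$ belongs to $\CQ_n$. Hence
$\sum_{Q\in\CQ_n}\CM(Q\setminus H)$ is non-increasing for $n\geq n_0(k)$, and so
it is bounded by a constant $C_k$ independent of $H$. For $\eta\leq2^{-n}$, the
set in the statement can thus be covered by cubes $Q_i$ of side at most $2^{-n}$
with $\sum_i\ell(Q_i)^\alpha\leq C_k+1$. Its $\alpha'$-dimensional content is at
most $C(C_k+1)2^{-n(\alpha'-\alpha)}$.
\end{proof}

\begin{lemma}\label{lem:boot}
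Let $0<\alpha<\alpha'\leq d$, and suppose that $u(r)=O(r^{\alpha'})$. Then
$u(r)=O(r^\beta)$ whenever $0<\beta<\min\{d,\lambda v(\alpha)\}$.
\end{lemma}

\begin{proof}
Choose $k$ and a family $\mathfrak S$ of shapes with $\nu(\mathfrak S)<\infty$
such that, with $W(H):=W_k(H)$,
\[
\zeta:=\lambda\int_{\mathfrak S}\CL(W(H))\,\nu(dH)>\beta.
\]
Let $0<\epsilon<1$. By Lemma \ref{lem:thin} there is $0<\eta<1$ such that, for
every $H$, the set $\{z\notin H:d(z,W(H))<\eta\}$ is covered by balls $D(z_i,r_i)$
with $\sum_ir_i^{\alpha'}\leq\epsilon$. The constants $C$ below do not depend on
$\epsilon$ or $\eta$.

The set $D(y,s)\cap D(z_i,r_i)$ is empty unless $|y-z_i|<s+r_i$, and it meets
$\CC$ with probability at most $u(\min\{s,r_i\})$. So for $s\leq\eta$,
\begin{align}
\int_{W(H)}\BP\big(\CC\cap D(y,s)\setminus H\neq\emptyset\big)\,dy
&\leq C\sum_i\big(r_i^du(s)+s^du(r_i)\big)\nonumber\\
&\leq C\epsilon\,(u(s)+s^d).\label{eqn:holes}
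\end{align}

Call $G=\rho(H-y)$ \emph{marked} if $H\in\mathfrak S$ and $y\in W(H)$. By
\eqref{eqn:coord}, the probability that no marked set has scale larger than $\rho$
is $\rho^\zeta$. Condition on the marked set $G$ of largest scale $\rho$. The sets
of smaller scale still form a Poisson process with the original intensity. If
$\CC$ meets $D(o,r)$, these sets fail to cover $D(o,r)\setminus G$, which is a
scaled translate of $D(y,r/\rho)\setminus H$. Hence \eqref{eqn:holes} gives, for
$r\leq\eta$,
\[
u(r)\leq(r/\eta)^\zeta+C\epsilon\int_{r/\eta}^1\rho^\zeta
\big(u(r/\rho)+(r/\rho)^d\big)\frac{d\rho}{\rho}.
\]
For $0<r_*<1$, the finite number $U:=\sup_{r_*\leq r\leq1}r^{-\beta}u(r)$
therefore satisfies
\[
U\leq\eta^{-\beta}+\frac{C\epsilon}{\zeta-\beta}(U+1).
\]
Choose $\epsilon$ so that $C\epsilon/(\zeta-\beta)\leq1/2$. Then
$U\leq2\eta^{-\beta}+1$, whatever the value of $r_*$.
\end{proof}

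\begin{theorem}\label{thm:upper}
If $v(0)>0$, then $\lambda_e\leq\sup_{0<\alpha\leq d}\alpha/v(\alpha)$.
\end{theorem}

\begin{proof}
Let $\lambda$ exceed the supremum, so that $\lambda v(\alpha)\geq(1+\epsilon)\alpha$
for some $\epsilon>0$ and all $\alpha$. Let $\alpha_*$ be the supremum of the
$\beta\leq d$ for which $u_\lambda(r)=O(r^\beta)$. Lemma \ref{lem:seed} gives
$\alpha_*>0$. Lemma \ref{lem:boot} gives
$\alpha_*\geq\min\{d,(1+\epsilon)\alpha\}$ for every $0<\alpha<\alpha_*$. Hence
$\alpha_*=d$.

For $\lambda'>\lambda$, superposition of independent processes gives
$u_{\lambda'}\leq u_\lambda u_{\lambda'-\lambda}$. The last factor decays like a
positive power of $r$ by Lemma \ref{lem:seed}. Thus $u_{\lambda'}(r)=o(r^d)$, and
$\CC(\lambda')=\emptyset$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v(0)=0$, then almost surely every $G\in\Phi_\lambda$ is nowhere dense, and
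$\lambda_e=\infty$ by Baire's theorem. Otherwise the formula for $\lambda_e$
follows from Theorems \ref{thm:lower} and \ref{thm:upper}.

For the dimension, let $\Theta:=\sup_{0<\alpha\leq d}(\alpha-\lambda v(\alpha))$.
Given $\beta>0$, let $\CC'$ be an independent fractal generated by closed balls,
with intensity one and with its parameter $V$ equal to $\beta$. A fixed Borel set
of dimension less than $\beta$ almost surely misses $\CC'$, by Lemma
\ref{lem:seed} and a union bound. A fixed Borel set of dimension greater than
$\beta$ meets $\CC'$ with positive probability, by Frostman's lemma,
\eqref{eqn:Kbound} and Lemma \ref{lem:measure}.

Now $\CC\cap\CC'$ is itself a fractal generated by compact shapes at intensity
one, with $v$ replaced by $\lambda v+\beta$. By the formula just proved, it is
almost surely non-empty if $\beta<\Theta$, and almost surely empty if
$\beta>\max\{0,\Theta\}$. Conditioning on the $G_\delta$ set $\CC$, we get
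$\dim_H\CC\geq\beta$ almost surely in the first case, and $\dim_H\CC\leq\beta$
almost surely in the second.
\end{proof}

\section{Proofs of Theorems \ref{thm:test} and \ref{thm:shepp}}\label{sec:crit}

In both theorems $b(r)\to0$ as $r\to0$. Since $v(0)\geq V-b(r)$, we have $v(0)=V$,
and \eqref{eqn:easy} gives $\lambda_e=d/V$. Fix $\lambda=d/V$. If
\eqref{eqn:shepp} fails, then $\CC\neq\emptyset$ by Lemma \ref{lem:measure}. It
remains to prove the two assertions of emptiness. Replacing each shape by its
interior enlarges $\CC$, preserves $V$ and $K$, and does not increase $b$. We may
therefore assume that the shapes are open, so that $\CC$ is closed.

\subsection{Counting cubes}

Let $Q_n:=[0,r_02^{-n}]^d$. Here $r_0<d^{-1/2}$ is so small that, with positive
probability, a set born in $[0,1)$ contains $Q_0$. The \emph{level $n$ cubes} are
the $2^{dn}$ translates of $Q_n$ which tile $Q_0$. A cube is \emph{hit} if it
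meets $\CC$. Let $\psi_n:=2^{dn}\BP(Q_n\text{ is hit})$. If $\CC$ is almost surely
non-empty, then $\psi_0>0$.

For $n<n'$ and a level $n$ cube $Q$, let $Z_Q$ be the number of its level $n'$
subcubes that are hit. Then
\begin{equation}\label{eqn:excess}
\psi_{n'}-\psi_n=\BE\sum_Q(Z_Q-1)_+.
\end{equation}
In particular $\psi_n$ is non-decreasing, and for distinct children $Q',Q''$ of
$Q_n$,
\begin{equation}\label{eqn:two}
\BP(Q'\text{ and }Q''\text{ are hit})\leq2^{-dn}(\psi_{n+1}-\psi_n).
\end{equation}

Put $a(t):=\lambda\log2\cdot b(2^{-t})$. For $0\leq i\leq j\leq n$, let $p_n[i,j)$
be the probability that no set born in $[i,j)$ contains $Q_n$. If
$y\in H\setminus[\partial H]^r$, then $D(y,r)\subset H$. So \eqref{eqn:coord}
gives
\begin{equation}\label{eqn:p}
p_n[i,j)\leq2^{-d(j-i)}\exp\Big(\int_{n-j}^{n-i}a(t)\,dt\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Suppose that $\psi_0>0$. A child of $Q_n$ can be hit only if no set born in
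$[0,n)$ contains $Q_n$. Conditioned on this event the process is still Poisson.
The FKG inequality therefore gives
\[
\BP(Q'\text{ and }Q''\text{ are hit})
\geq\frac{(2^{-d(n+1)}\psi_{n+1})^2}{p_n[0,n)}.
\]
Together with \eqref{eqn:two} and \eqref{eqn:p}, this yields
\[
\frac1{\psi_n}-\frac1{\psi_{n+1}}\geq\frac{\psi_{n+1}-\psi_n}{\psi_{n+1}^2}
\geq4^{-d}\exp\Big(-\int_0^na(t)\,dt\Big).
\]
The left side has sum at most $1/\psi_0$. The right side has infinite sum by
\eqref{eqn:test}, a contradiction.
\end{proof}

For the rest of the section we assume the hypothesis of Theorem \ref{thm:shepp},
and we fix $A\geq1$ such that $a(t)\leq A/(1+t)$ for $t\geq0$. Treating the sets
born before and after time $j$ separately, we get
$\BP(Q_{n+j}\text{ is hit})\leq p_{n+j}[0,j)\,\BP(Q_n\text{ is hit})$. Hence
\begin{equation}\label{eqn:doubling}
\psi_n\leq\psi_{n+j}\leq\Big(\frac{1+n+j}{1+n}\Big)^A\psi_n.
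\end{equation}
Let $\CF_n$ be generated by the sets born in $[0,n)$. For a level $n$ cube $Q$ put
\[
h(Q):=\BP(Q\text{ is hit}\mid\CF_n),\qquad\text{and let}\qquad
e_n:=2^{dn}\BE[h(Q_n)^2].
\]

\begin{lemma}\label{lem:energy}
If $\psi_0>0$, then $\sum_ne_n/\psi_n^2<\infty$.
\end{lemma}

\begin{proof}
By scaling, $q:=p_n[n,n+1)$, defined as above, does not depend on $n$, and $q<1$
by the choice of $r_0$. The variable $h':=\BP(Q_n\text{ is hit}\mid\CF_{n+1})$
vanishes outside an event of probability $q$ which is independent of $\CF_n$. By
the Cauchy--Schwarz inequality, $h(Q_n)^2\leq q\,\BE[h'^2\mid\CF_n]$.

We have $h'\leq\sum_{Q'}h(Q')$, the sum being over the children of $Q_n$. The FKG
inequality, applied conditionally on $\CF_{n+1}$, shows that $\BE[h(Q')h(Q'')]$ is
at most the probability in \eqref{eqn:two}. Therefore
\[
e_n\leq q\big(e_{n+1}+4^d(\psi_{n+1}-\psi_n)\big).
\]
Since $e_n\leq\psi_n$ grows at most polynomially, iteration gives
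\[
e_n\leq4^d\sum_{j\geq0}q^{j+1}(\psi_{n+j+1}-\psi_{n+j}).
\]
By \eqref{eqn:doubling}, $\psi_{n+j}\psi_{n+j+1}\leq(2+j)^{2A}\psi_n^2$, and so
\[
\sum_n\frac{e_n}{\psi_n^2}\leq4^d\sum_{j\geq0}q^{j+1}(2+j)^{2A}
\sum_n\Big(\frac1{\psi_{n+j}}-\frac1{\psi_{n+j+1}}\Big)\leq\frac{C}{\psi_0}.
\qedhere
\]
\end{proof}

\subsection{The process seen from an uncovered point}

For a unit vector $\theta$ define
\[
\omega(t,\theta):=\lambda\log2\,\big(V-\gamma(2^{-t}\theta)\big),\quad
\Omega(s,\theta):=\int_0^s\omega(t,\theta)\,dt,\quad
\kappa(s):=\int e^{-\Omega(s,\theta)}d\theta,
\]
where $d\theta$ is the uniform probability measure on the unit sphere. We have
$V-\gamma(z)\leq b(r)$ for $|z|<r$, and by continuity also for $|z|=r$. Thus
$0\leq\omega(t,\theta)\leq a(t)$, and
\begin{equation}\label{eqn:Omega}
0\leq\Omega(s',\theta)-\Omega(s,\theta)\leq A\log\frac{1+s'}{1+s},
\qquad 0\leq s\leq s'.
\end{equation}
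Since $K(2^{-s}\theta)=2^{ds}e^{-\Omega(s,\theta)}$, condition \eqref{eqn:shepp}
says that $\int_0^\infty\kappa(s)\,ds=\infty$. As $\kappa$ is non-increasing, this
is equivalent to
\[
\sum_{m\geq0}\Delta_m=\infty,\qquad\text{where }\Delta_m:=2^m\kappa(2^m).
\]

Let $\BP^o$ be the law of the Poisson process with all sets containing $o$
removed. With $k=2^m$, put
\[
Y_m:=\int_k^{2k}\!\int\one\big(2^{-s}\theta\in\CC_{[0,s)}\big)\,d\theta\,ds.
\]
The sets born in $[0,s)$ which contain $2^{-s}\theta$ but not $o$ have
$\lambda\mu$-measure $\Omega(s,\theta)$. Hence
\begin{equation}\label{eqn:EY}
\BE^o[Y_m]=\int_k^{2k}\kappa(s)\,ds\geq2^{-A}\Delta_m.
\end{equation}

We need a matching bound on the second moment. For this we show that a positive
proportion of the sets which contain a point $y'$ and miss $o$ also miss a typical
third point $y$. The next lemma will give this on average over $y$ in a segment,
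and the one after it shows that most $y$ are close to the average.

\begin{lemma}\label{lem:density}
Let $H$ be a shape, $\theta$ a unit vector, $r>0$ and $0<\delta\leq1/4$. Let $X$ be
the set of $x\notin H$ such that the part of the segment $[x,x+r\theta]$ outside
$H$ has length at most $2\delta r$. Then $\CL(X)\leq8\delta\,\CL([\partial H]^r)$.
\end{lemma}

\begin{proof}
Divide a line with direction $\theta$ into half-open intervals of length $r$. Let
$I$ be one of them, and suppose that $x\in X\cap I$. The part of $X\cap I$ beyond
$x$ has length at most $2\delta r$. Letting $x$ tend to the infimum of $X\cap I$,
we see that $X\cap I$ has length at most $2\delta r$.

On the other hand, the points of $H$ in $[x,x+r\theta)$ belong to
$[\partial H]^r$. So $I$ and the next interval together meet $[\partial H]^r$ in
length at least $r/2$. Summing over $I$ counts each interval at most twice, and
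this proves the inequality on the line. Now apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\CE$ be a family of sets with $M:=\lambda\mu(\CE)\in(0,\infty)$, and put
$\Gamma_\CE(y):=\lambda\mu(G\in\CE:y\notin G)$. Let $\bar\Gamma$ be the average of
$\Gamma_\CE$ over a segment $J$. For $\xi>0$, the proportion of $J$ on which
$\Gamma_\CE\leq\bar\Gamma-\xi$ is at most $\exp(4-\xi^2/(dM))$.
\end{lemma}

\begin{proof}
Parametrize $J$ by $y(s)=y_0+sz$, $0\leq s\leq1$. Let $E\subset[0,1]$ correspond
to the set in question, and suppose that it has length $\epsilon>0$. Put
\[
\varphi:=\epsilon^{-1}\one_E-1,\qquad
\varphi(G):=\int_0^1\varphi(s)\one(y(s)\in G)\,ds.
\]
Since $\varphi$ has mean zero, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:CS}
\xi\leq-\int_0^1\varphi(s)\Gamma_\CE(y(s))\,ds=\lambda\int_\CE\varphi(G)\,d\mu
\leq\Big(M\lambda\int\varphi(G)^2d\mu\Big)^{1/2}.
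\end{equation}
The last integral increases if we allow all scales $\rho\leq T$, where $T>1$. Thus
\[
\int\varphi(G)^2d\mu\leq\iint\varphi(s)\varphi(s')
\int_{|s-s'|/T}^\infty\gamma(wz)\,\frac{dw}{w}\,ds\,ds'.
\]
The range $w>1/T$ contributes nothing, again because $\varphi$ has mean zero. The
remaining inner integral lies between $0$ and $V\log(1/|s-s'|)$, and it tends to
the latter as $T\to\infty$. Using $\lambda V=d$, we obtain
\[
\lambda\int\varphi(G)^2d\mu
\leq d\iint\varphi(s)\varphi(s')\log\frac1{|s-s'|}\,ds\,ds'
\leq d\Big(4+\log\frac1\epsilon\Big).
\]
For the last step, note that the cross terms are negative, that the average of the
logarithm over $E\times E$ is at most $1+\log(2/\epsilon)$, and that its average
over $[0,1]^2$ is $3/2$. Inserting this in \eqref{eqn:CS} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that $\sum_m\Delta_m=\infty$. Then there are a constant $C$ and a set
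$\CG$ of non-negative integers such that $\sum_{m\in\CG}\Delta_m=\infty$ and
\[
\BE^o[Y_m^2]\leq C\,\BE^o[Y_m]^2\qquad\text{for all }m\in\CG.
\]
\end{lemma}

\begin{proof}
Fix an integer $L$ with $\delta:=2^{-L}\leq1/(64A)$, and put
$\eta:=\delta^2/(32d)$. We will prove that, for all $m$,
\begin{equation}\label{eqn:second}
\BE^o[Y_m^2]\leq C\Delta_m\tilde\Delta_m,\qquad\text{where }
\tilde\Delta_m:=\sum_{i=0}^m2^{-\eta(m-i)}\Delta_i.
\end{equation}
This suffices. Indeed, with $C_\eta:=(1-2^{-\eta})^{-1}$ we have
$\sum_{m\leq n}\tilde\Delta_m\leq C_\eta\sum_{m\leq n}\Delta_m$. So the set
$\CG:=\{m:\tilde\Delta_m\leq2C_\eta\Delta_m\}$ carries at least half of each
partial sum of $\sum_m\Delta_m$, and the lemma follows from \eqref{eqn:EY}.

Let $k=2^m$. Fix $s'\in[k,2k]$ and unit vectors $\theta,\theta'$, and put
$y':=2^{-s'}\theta'$. For $0\leq\ell\leq s'-k$ put $s:=s'-\ell$ and
$y:=2^{-s}\theta$. Then
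\begin{equation}\label{eqn:pair}
\BP^o\big(y\in\CC_{[0,s)},\ y'\in\CC_{[0,s')}\big)
=\exp\big(-\Omega(s,\theta)-\Omega(\ell,\theta')-\Gamma(\ell)\big),
\end{equation}
where
\[
\Gamma(\ell):=\lambda\mu\big(G:t(G)<s,\ y'\in G,\ o\notin G,\ y\notin G\big).
\]
Here the first term counts the sets born before $s$ which contain $y$, and the
second counts those born in $[s,s')$ which contain $y'$.

Let $l\in\{0,L,2L,\ldots\}$ with $l\leq k$, and put $R:=k/(2l+2L)$. We claim that
\begin{equation}\label{eqn:block}
\int_{[l,l+L]\cap[0,s'-k]}e^{-\Omega(\ell,\theta')-\Gamma(\ell)}d\ell
\leq C(1+R)^{1/2}e^{-\Omega(k,\theta')}+CR^{-\eta}e^{-\Omega(l,\theta')}.
\end{equation}
Put $M:=\Omega(k,\theta')-\Omega(2l+2L,\theta')$. By \eqref{eqn:Omega}, the
integrand is at most $Ce^{M}e^{-\Omega(k,\theta')}$. This proves
\eqref{eqn:block} if $R\leq1$, since then $M\leq0$, and also if
$M\leq\frac12\log R$.

Suppose now that $R>1$ and $M>\frac12\log R$. Let
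\[
\CE:=\{G:y'\in G,\ o\notin G,\ 2l+2L\leq s'-t(G)\leq k\}.
\]
Then $\lambda\mu(\CE)=M$, and $\Gamma(\ell)\geq\Gamma_\CE(y)$ throughout the range
of integration. As $\ell$ runs over $[l,l+L]$, the point $y$ runs over the segment
$J:=[\delta r\theta,r\theta]$, where $r:=2^{l+L-s'}$.

Call $G\in\CE$ \emph{exceptional} if the proportion of $J$ outside $G$ is less than
$\delta$. In that case $o\notin G$, and the part of $[o,r\theta]$ outside $G$ has
length at most $2\delta r$. For $G\in\CE$, the number
$\log_2(\rho/r)=s'-t(G)-l-L$ lies in $[l+L,k-l-L]$. By \eqref{eqn:coord} and Lemma
\ref{lem:density}, the exceptional sets have $\lambda\mu$-measure at most
\[
8\delta\int_{l+L}^{k-l-L}a(t)\,dt\leq8\delta A\log(2R-1)
\leq16\delta A\log R\leq M/2.
\]
So the average of $\Gamma_\CE$ over $J$ is at least $\delta M/2$. By Lemma
\ref{lem:conc} with $\xi=\delta M/4$, the average of $e^{-\Gamma_\CE}$ over $J$ is
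at most
\[
e^{-\delta M/4}+e^{4-\delta^2M/(16d)}\leq CR^{-\eta}.
\]
The measure $d\ell$ is bounded by a constant times normalized length on $J$, and
$\Omega(\ell,\theta')\geq\Omega(l,\theta')$. This proves \eqref{eqn:block}.

Sum \eqref{eqn:block} over $l$ and integrate over $\theta'$. The result is at most
\[
Ck\kappa(k)+C\sum_{l\leq k}\Big(\frac{1+l}{k}\Big)^\eta\kappa(l)
\leq C\tilde\Delta_m.
\]
Finally, use $\Omega(s,\theta)\geq\Omega(k,\theta)$ in \eqref{eqn:pair}, and
integrate over $\theta$ and $s'$. This gives the factor $\Delta_m$ in
\eqref{eqn:second}.
\end{proof}

\subsection{Sufficiency of Shepp's condition}

A point of $\CC$ need not look like a fixed point conditioned to be uncovered. We
get around this by selecting points without looking at one window of birth times.
The bound on $b$ ensures that enough of the selected points survive that window.

\begin{proof}[Proof of Theorem \ref{thm:shepp}]
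Assume \eqref{eqn:shepp}, and suppose for a contradiction that $\psi_0>0$. Let $T$
be a large integer, to be chosen independently of $m$. For $m\in\CG$ put
\[
k:=2^m,\qquad N:=Tk,\qquad N':=N+3k.
\]

\emph{Selecting points.} Let $\CC':=\CC_{[0,N)}\cap\CC_{[N+2k,\infty)}$. In each
level $N'$ cube which meets $\CC'$, select the lexicographically smallest point of
the intersection. Each selected point is regarded as belonging to the cube for
which it was selected, and to the ancestors of that cube. Call it \emph{retained}
if it lies in $\CC_{[N,N+2k)}$, and hence in $\CC$. By independence, the expected
number of retained points is
\[
\iota:=2^{dN'}\,\BP(\CC'\cap Q_{N'}\neq\emptyset)\,2^{-2dk}.
\]
If $Q_{N'}$ is hit, then it meets $\CC'$ and no set born in $[N,N+2k)$ contains
it. By \eqref{eqn:p}, $p_{N'}[N,N+2k)\leq3^A2^{-2dk}$. Therefore
$\iota\geq3^{-A}\psi_{N'}\geq3^{-A}\psi_N$.

For a point $x$ let
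\[
Y(x):=\int_k^{2k}\!\int\one\big(x+2^{-N-s}\theta\in\CC_{[N,N+s)}\big)\,d\theta\,ds.
\]
The selected points are independent of the sets born in $[N,N+2k)$. Conditioning
on a selected point being retained removes from this window exactly the sets
containing the point. By scaling,
\[
\BE\sum_{x\text{ retained}}Y(x)^j=\iota\,\BE^o[Y_m^j],\qquad j=1,2.
\]

In each level $N$ cube having retained points, \emph{keep} one of them and discard
the others. By \eqref{eqn:excess} and \eqref{eqn:doubling}, the expected number of
discarded points is at most
\[
\psi_{N'}-\psi_N\leq\epsilon_T\,\iota,\qquad
\epsilon_T:=3^A\big((1+3/T)^A-1\big).
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:second} give
\[
\BE\sum_{x\text{ discarded}}Y(x)
\leq(\epsilon_T\iota)^{1/2}\big(\iota\,\BE^o[Y_m^2]\big)^{1/2}
\leq C\epsilon_T^{1/2}\,\iota\,\BE^o[Y_m],
\]
with $C$ independent of $T$. Fix $T$ so that $C\epsilon_T^{1/2}\leq1/2$. From now
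on constants may depend on $T$. By \eqref{eqn:EY},
\begin{equation}\label{eqn:keptlower}
\BE\sum_{x\text{ kept}}Y(x)\geq c\,\psi_N\Delta_m.
\end{equation}

\emph{Comparison with $e_n$.} Let $I_m$ be the set of integers in $[N+k,N+2k)$.
For $n\in I_m$ and a level $n$ cube $Q$ with centre $z_Q$, put
\[
\phi(Q):=2^{dn}\CL\big(\CC_{[N,n)}\cap D(z_Q,2^{1-n})\big).
\]
If $x\in Q$, then by polar coordinates the part of $Y(x)$ with $n\leq N+s<n+1$ is
at most $C\phi(Q)$. The kept points belong to distinct level $n$ cubes, and these
cubes are hit. Since $\phi(Q)$ is $\CF_n$-measurable,
\begin{equation}\label{eqn:keptupper}
\BE\sum_{x\text{ kept}}Y(x)\leq C\sum_{n\in I_m}2^{dn}\BE[\phi(Q_n)h(Q_n)].
\end{equation}

Let $j:=n-N\geq k$. For $z=2^{-n-s}\theta$ with $s>-2$, we have
\[
\BP(o,z\in\CC_{[N,n)})=2^{-dj}\exp\Big(-\int_s^{s+j}\omega(t,\theta)\,dt\Big)
\leq C2^{-dj}(1+s_+)^Ae^{-\Omega(k,\theta)},
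\]
by \eqref{eqn:Omega} and the bound $\omega\leq d\log2$. Integration over
$|z|<2^{2-n}$ gives $\BE[\phi(Q_n)^2]\leq C2^{-dj}\kappa(k)$.

The variable $h(Q_n)$ vanishes if a set born in $[0,N)$ contains $Q_n$. The
complementary event is independent of $\phi(Q_n)$, and by \eqref{eqn:p} its
probability is $p_n[0,N)\leq(T+2)^A2^{-dN}$. Hence
\[
2^{dn}\BE[\phi(Q_n)h(Q_n)]
\leq e_n^{1/2}\big(2^{dn}p_n[0,N)\,\BE[\phi(Q_n)^2]\big)^{1/2}
\leq C\big(e_n\kappa(k)\big)^{1/2}.
\]
Combining this with \eqref{eqn:keptlower} and \eqref{eqn:keptupper}, and using
$|I_m|=k$, we get
\[
c\,\psi_N\Delta_m\leq\Big(\Delta_m\sum_{n\in I_m}e_n\Big)^{1/2}.
\]
By \eqref{eqn:doubling}, $\psi_n\leq C\psi_N$ for $n\in I_m$. It follows that
\[
\sum_{n\in I_m}\frac{e_n}{\psi_n^2}\geq c\,\Delta_m\qquad\text{for all }m\in\CG.
\]
The sets $I_m\subset[(T+1)2^m,(T+2)2^m)$ are disjoint, and
$\sum_{m\in\CG}\Delta_m=\infty$. This contradicts Lemma \ref{lem:energy}.
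\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:cheese}
A compact shape for which $d/V<\lambda_e<d/v(0)$.
\end{example}

Fix $0<\alpha_0<d$ and disjoint closed balls $B_1,B_2$ whose union is a shape. For
$n\geq n_0$, call the balls $D(z,2^{-nd/\alpha_0})$, $z\in2^{-n}\BZ^d$, the holes
of generation $n$. Let $S$ be $B_1$ with all holes removed, where $n_0$ is so large
that $\CL(S)\geq\CL(B_1)/2$. Let $\nu$ be a unit mass at $H:=S\cup B_2$.

Suppose that $\alpha_0<\alpha\leq d$, and list the holes meeting $B_1$ as
$D(z_i,r_i)$. The measure $\sum_ir_i^\alpha\delta_{z_i}$ is finite and singular.
For almost every $x$ it therefore gives mass $o(r^d)$ to $D(x,2r)$. Also, since
$\sum_ir_i^d<\infty$, almost every $x$ lies in only finitely many of the balls
$D(z_i,2r_i)$, and on the boundary of no hole. For such $x\in S$ and small $r$,
every hole meeting $D(x,r)$ has its centre in $D(x,2r)$. Thus almost every point
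of $S$ belongs to $\Int_\alpha H$.

Suppose that $0<\alpha<\alpha_0$, and let $D(x,r)$ be disjoint from $B_2$.
Consider normalized Lebesgue measure on the holes of generation $n$ inside
$D(x,r)$, for large $n$. A ball of radius $s\leq r$ has mass at most $C(s/r)^d$ if
$s\geq2^{-n}$, and at most $C(2^{-n}/r)^d(s2^{nd/\alpha_0})^\alpha$ otherwise. For
large $n$ both bounds are at most $C(s/r)^\alpha$. Hence
$\CH^\alpha_\infty(D(x,r)\setminus H)\geq cr^\alpha$, and $\Int_\alpha H$ misses
$S$.

So $v(\alpha)=\CL(B_2)$ for $\alpha<\alpha_0$, and $v(\alpha)=\CL(H)$ for
$\alpha>\alpha_0$. Theorem \ref{thm:main} gives
\[
\lambda_e=\max\Big\{\frac{\alpha_0}{\CL(B_2)},\frac{d}{\CL(H)}\Big\},\qquad
\dim_H\CC=\max\{0,\ \alpha_0-\lambda\CL(B_2),\ d-\lambda\CL(H)\}.
\]
If $B_2$ is small, then $d/V<\lambda_e<d/v(0)$.

\bigskip

The remaining examples prove Theorem \ref{thm:sharp}. Fix an open ball $B$ of
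diameter one centred at $o$, and a closed cube $Q\subset B$. Every shape will have
the form $H=B\setminus F$ with $F\subset Q$ compact. The measure $\nu$ will be
finite, and $\lambda=1$. To prove non-emptiness when \eqref{eqn:shepp} holds, we
apply the second moment method to a weighted volume which favours points lying in
many copies of $F$.

\begin{lemma}\label{lem:weight}
Let $f_{H,t}\geq0$ be jointly measurable functions vanishing outside $F$, with
$\sup_t\int\|f_{H,t}\|_2^2\,\nu(dH)<\infty$. Put $g_{H,t}:=\one_B-f_{H,t}$, and
suppose that
\[
\gamma_t(z):=\iint g_{H,t}(x)g_{H,t}(x+z)\,dx\,\nu(dH)\geq0
\qquad\text{for all }t,z.
\]
Let $\hat K(z):=\exp\big(\log2\int_0^\infty\gamma_t(2^tz)\,dt\big)$. Then
$\BP(\CC\cap\overline B\neq\emptyset)\geq\CL(B)\big/\int_{|z|<1}\hat K(z)\,dz$.
\end{lemma}

\begin{proof}
For $G=x+2^{-t}H$ let $g_G(y):=g_{H,t}(2^t(y-x))$, and put
$Z_n(y):=\prod_{t(G)<n}(1-g_G(y))$. This is non-negative and vanishes outside
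$\CC_{[0,n)}$. By the exponential formula for Poisson processes, $\BE[Z_n(y)]$ is
positive and independent of $y$, and
\[
\frac{\BE[Z_n(y)Z_n(y')]}{\BE[Z_n(y)]^2}
=\exp\Big(\int_{t(G)<n}g_G(y)g_G(y')\,d\mu\Big)\leq\hat K(y-y').
\]
The second moment inequality for $\int_BZ_n(y)\,dy$ gives the stated bound with
$\CC_{[0,n)}$ in place of $\CC$. The compact sets $\CC_{[0,n)}\cap\overline B$
decrease to $\CC\cap\overline B$, so we may let $n\to\infty$.
\end{proof}

Since $\gamma_t(z)=0$ for $|z|\geq1$, we can write
$\hat K(2^{-s}\theta)=2^{ds}e^{-\hat\Omega(s,\theta)}$ with
\begin{equation}\label{eqn:hat}
\hat\Omega(s,\theta):=\int_0^s\log2\,\big(d-\gamma_t(2^{t-s}\theta)\big)\,dt.
\end{equation}
Thus $\CC\neq\emptyset$ if $\iint e^{-\hat\Omega}\,d\theta\,ds<\infty$. When $V=d$,
the choice $f=\one_F$ gives $\hat\Omega=\Omega$.

The set $F$ will be random, with $\BE[f]=\beta\one_Q$ almost everywhere for some
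$0\leq\beta\leq1$. With $\bar g:=\one_B-\beta\one_Q\geq0$, we then have
\begin{equation}\label{eqn:cov}
\BE\int g(x)g(x+z)\,dx=\int\bar g(x)\bar g(x+z)\,dx
+\int\operatorname{Cov}(f(x),f(x+z))\,dx.
\end{equation}
The first term on the right is non-negative. It is at most
$\|\bar g\|_2^2=\CL(B)-(2\beta-\beta^2)\CL(Q)$, and it is within $C|z|$ of this
value. The covariances below are all non-negative, so the hypothesis
$\gamma_t\geq0$ will hold.

The next two examples are built from \emph{components} $(w,\delta,\ell)$, where
$w\geq0$, $0<\delta<1$ and $\ell\geq1$ is an integer. Divide $Q$ into $2^{d\ell}$
congruent closed cells, and include each in $F$ independently with probability
$\delta$. The component is the law of $B\setminus F$, multiplied by
$w/(\CL(Q)\log2)$. Given countably many components with $\sum w$ small enough, let
$\nu$ be their sum, plus the point mass at $B$ which makes $V=d$. All shapes are
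then open, with diameter one and null boundary, and $\lambda_e=1$.

For a component, take $f=(\beta/\delta)\one_F$, and let $|z|=2^{-\tau}$. The last
term of \eqref{eqn:cov} equals $\beta^2(\delta^{-1}-1)$ times the volume of the set
of $x$ such that $x$ and $x+z$ lie in the same cell. This volume is zero for
$\tau\leq\ell$. It lies between $(1-C2^{\ell-\tau})\CL(Q)$ and $\CL(Q)$ for
$\tau>\ell$. Since $\BE[\CL(H)]=\CL(B)-\delta\CL(Q)$, the contribution of the
component to $\log2\,(V-\gamma_t(z))$ is at least
\begin{align}
&w\delta(1-\delta)\one(\tau\leq\ell)&&\text{if }\beta=\delta,\label{eqn:plain}\\
&w(1-\delta)\big(1-\delta^{-1}\one(\tau>\ell)\big)&&\text{if }\beta=1.
\label{eqn:tilted}
\end{align}
It exceeds these values by at most $Cw(2^{-\tau}+2^{\ell-\tau}\one(\tau>\ell))$.
The point mass at $B$ contributes between $0$ and $C2^{-\tau}$. In particular,
summing over components,
\begin{equation}\label{eqn:Omegaex}
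\Omega(s,\theta)=\sum w\delta(1-\delta)\min\{s,\ell\}+O(1).
\end{equation}
Also, $\partial H$ lies in the union of $\partial B$ and the cell boundaries, so
\begin{equation}\label{eqn:aex}
a(t)\leq C2^{-t}+\sum w(1-\delta)\min\{1,C2^{\ell-t}\}.
\end{equation}

\begin{example}
Sharpness of the integral test: Theorem \ref{thm:sharp}(i).
\end{example}

Let $a_0(t):=\log2\cdot b_0(2^{-t})$ and $m_j:=a_0(j)-a_0(j+1)$. Use the components
\[
(w_j,\delta_j,\ell_j):=(j^{1/2}m_j,\ 1-j^{-1/2},\ j),\qquad j\geq j_0.
\]
Since $a_0(j)=O(1/j)$, summation by parts shows that $\sum_jw_j<\infty$. The sum is
as small as required when $j_0$ is large.

The function $a_1(t):=\sum_{j\geq j_0}m_j\one(t\leq j)$ equals $a_0(\lceil t\rceil)$
for $t\geq j_0$, so $a_1-a_0$ is integrable on $[0,\infty)$. By \eqref{eqn:aex}, $a$
is at most $a_1$ plus an integrable function. By \eqref{eqn:plain},
\[
a(t)\geq\omega(t,\theta)\geq a_1(t)-\sum_{j\geq j_0}j^{-1/2}m_j\one(t\leq j),
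\]
and the last sum has integral $\sum_jw_j$. Hence $a-a_0$ is integrable, which is
the required property of $b$. Moreover $\Omega(s,\theta)\geq\int_0^sa_0(t)\,dt-C$.
The assumption on $b_0$ now gives $\int_0^\infty\kappa(s)\,ds<\infty$, and so
$\CC\neq\emptyset$.

\begin{example}
Failure of Shepp's criterion: Theorem \ref{thm:sharp}(ii).
\end{example}

The components come in stages, described by positive integers $M_i,N_i,J_i$ and
numbers $0<\delta_i\leq1/2$. Stage $i\geq0$ contains the \emph{auxiliary}
components
\[
(4/\ell,\ 1/2,\ \ell),\qquad \ell=2^jM_iN_i,\quad 1\leq j\leq J_i.
\]
Stage $i\geq1$ also contains one \emph{main} component, given by
\[
\delta=\delta_i,\qquad\ell=M_iN_i,\qquad w\delta(1-\delta)=1/N_i.
\]
The product $w\delta(1-\delta)\ell$ equals $1$ for an auxiliary component and $M_i$
for a main one. Let $S_i$ be the sum of these products over the stages before $i$.
We take $M_0=1$, a large $N_0$, and $N_i:=\lceil e^{S_i}\rceil$ for $i\geq1$.

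Put $P_i:=\sum_{1\leq j<i}(1+\delta_j^{-2})$. For $i=1,2,\ldots$ choose first
$\delta_i$ and then $M_i$ so that
\begin{equation}\label{eqn:choice1}
e^{P_i}\delta_i\leq2^{-i},\qquad e^{P_{i+1}}M_ie^{-M_i}\leq2^{-i}.
\end{equation}
Let $X_i:=2^{J_{i-1}}M_{i-1}N_{i-1}$ be the largest $\ell$ in stage $i-1$. As
$J_{i-1}$ increases, $N_i$ grows like $e^{J_{i-1}}$. So we can choose
$J_0,J_1,\ldots$ in turn, so large that for every $i\geq1$ we have $N_i\geq X_i$,
$N_i\geq2^iN_0\delta_i^{-2}$ and
\begin{equation}\label{eqn:choice2}
\delta_i^{-1}\min\{t/N_i,M_i\}\leq2^{-i}\Lambda(2^{-t})
\qquad\text{for all }t\geq0.
\end{equation}
Then $\sum w/\delta\leq C/N_0$, so the model is defined when $N_0$ is large.

\emph{The bound on $b$.} The values of $\ell$ for the auxiliary components grow at
least geometrically. By \eqref{eqn:aex}, these components contribute $O(1)$ to
$ta(t)$. The main component of stage $i$ contributes at most a constant times the
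left side of \eqref{eqn:choice2}. Hence $ta(t)\leq C\Lambda(2^{-t})$.

\emph{Shepp's integral diverges.} The sum of $w\delta(1-\delta)$ over stage $i$ and
all later stages is at most $4/N_i$. By \eqref{eqn:Omegaex},
$\Omega(N_i,\theta)\leq S_i+C$, and so $N_i\kappa(N_i)\geq c$ for all $i\geq1$.
Since $\kappa$ is non-increasing, its integral diverges.

\emph{The fractal is non-empty.} Apply Lemma \ref{lem:weight}, taking $\beta=1$ for
the main component of stage $i$ at birth times $t<N_i$, and $\beta=\delta$ in all
other cases. The $L^2$ condition holds because $\sum w/\delta<\infty$. Insert
\eqref{eqn:plain} and \eqref{eqn:tilted} in \eqref{eqn:hat}, with $\tau=s-t$. An
auxiliary component contributes at least $\min\{s/\ell,1\}$ to
$\hat\Omega(s,\theta)$. With $x=s/N_i$, the main component of stage $i$ contributes
at least
\begin{align*}
&\delta_i^{-1}\min\{x,1\}+(x-1)_+&&\text{if }x\leq M_i,\\
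&M_i-1-\delta_i^{-2}&&\text{if }x\geq M_i.
\end{align*}
For $X_i\leq s\leq X_{i+1}$, the stages before $i$ thus contribute at least
$S_i-P_i$, and the stages after $i$ contribute at least zero. Since
$N_ie^{-S_i}\leq2$,
\[
\int_{X_i}^{M_iN_i}e^{-\hat\Omega(s,\theta)}ds
\leq2e^{P_i}\big(\delta_i+e^{-1/\delta_i}\big)\leq4e^{P_i}\delta_i.
\]
For $2^jM_iN_i\leq s\leq2^{j+1}M_iN_i$ and $0\leq j<J_i$, we have
$\hat\Omega\geq S_i-P_{i+1}+M_i+j$. Hence
\[
\int_{M_iN_i}^{X_{i+1}}e^{-\hat\Omega(s,\theta)}ds
\leq2e^{P_{i+1}}M_ie^{-M_i}\sum_{j\geq0}(2/e)^j.
\]
Both bounds are summable in $i$ by \eqref{eqn:choice1}, and $\hat\Omega\geq0$ for
$s\leq X_1$. Therefore $\CC\neq\emptyset$.

\begin{example}
A ball with a null set removed: Theorem \ref{thm:sharp}(iii).
\end{example}

Let $\pi_n:=(1+n)^{-1/3}$ and $F_0:=Q$. Obtain $F_n$ from $F_{n-1}$ by dividing
each of its cells into $2^d$ congruent closed cells, and keeping each of these
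independently with probability $\pi_n/\pi_{n-1}$. The compact set
$F:=\bigcap_nF_n$ almost surely has measure zero. Let $\nu$ be $d/\CL(B)$ times the
law of $B\setminus F$. Then $V=d$, the boundaries are null, and $\lambda_e=1$. The
kernel $K$ is the same as for the ball $B$.

Apply Lemma \ref{lem:weight} to the smaller shapes $B\setminus F_n$, with
\[
f_{H,t}:=\frac{\beta_t}{\pi_n}\one_{F_n},\qquad\beta_t:=\tfrac12(1+t)^{-1/3}.
\]
Two points off the cell boundaries whose last common cell has generation $j\leq n$
both lie in $F_n$ with probability $\pi_n^2/\pi_j$. If their distance is
$2^{-\tau}$, then $j\leq\tau$. So the covariance in \eqref{eqn:cov} lies between
$0$ and $\beta_t^2((1+\tau)^{1/3}-1)$. With $c_1:=d\log2\,\CL(Q)/\CL(B)$ we obtain
\[
\hat\Omega(s,\theta)\geq c_1\int_0^s\big(2\beta_t-\beta_t^2(1+s)^{1/3}\big)\,dt
\geq c_1\Big(\frac34(1+s)^{2/3}-\frac32\Big).
\]
The fractal generated by the shapes $B\setminus F_n$ therefore meets $\overline B$
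with probability at least $c$, uniformly in $n$. In the natural coupling these
closed sets decrease to $\CC$. By compactness,
$\BP(\CC\cap\overline B\neq\emptyset)\geq c$. This completes the proof of Theorem
\ref{thm:sharp}. \qed

\end{document}
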